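\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Exact sampling of lattice walks in cones\\[3pt] in linear time}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small{\bf Abstract:} We show that walks of length $n$, started at the origin and confined to an orthant, can be sampled exactly in average time $O(n)$. This holds in every dimension and for every finite set of weighted steps, whether the endpoint is free, is the origin, or lies on a prescribed face. Walks in rational polyhedral cones are included. The algorithm works by rejection. It draws the positions at times $4^j$ independently, and joins them by bridges whose acceptance rate is of order 1, as in Sportiello's accelerated Boltzmann method. It needs neither the critical exponents nor the harmonic functions of the model.}
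\end{quote}

\section{The search for a linear-time sampler of confined walks}

Let $S$ be a finite family of vectors in $\bZ^d$, the \emph{steps}, with positive rational weights $w_s$. We treat the steps as letters, so two of them may carry the same vector. Fix $J\subseteq\{1,\dots,d\}$. A word $\omega=\omega_1\cdots\omega_n$ is an \emph{admissible walk} if all its partial sums lie in $\bN^d$, and its endpoint has zero coordinates in $J$. The cases $J=\varnothing$ and $J=\{1,\dots,d\}$ give \emph{meanders} and \emph{excursions}. We want to sample an admissible walk of length $n$ with probability exactly proportional to $w(\omega)=\prod_t w_{\omega_t}$. Such walks are a central subject of enumerative combinatorics \cite{BMM}. They encode, among other things, Young tableaux of bounded height, matchings with bounded crossings \cite{CDDSY} and bipolar orientations of planar maps \cite{KMSW}.

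For $d=1$ the walks form a context-free class, and exact sampling of such classes is now well understood. Boltzmann samplers \cite{DFLS} take quadratic time at exact size. Linear time was reached by Devroye for simple varieties of trees \cite{Dev}, by Sportiello for irreducible specifications \cite{Spo}, and recently by Bodini and Durand for reducible ones \cite{BD}. For $d\ge2$ this theory does not apply. Already in the quarter plane, the generating function of excursions is often not even D-finite \cite{BRS}.

The general methods available in this case are polynomial, but not linear. The recursive method \cite{NW} fills a table of order $n^{d+1}$ large numbers. Anticipated rejection \cite{BPS,BS} restarts a free walk whenever it leaves the cone. For zero drift, Denisov and Wachtel \cite{DW} proved that a walk survives up to time $n$ with probability of order $n^{-\nu/2}$, and is an excursion with probability of order $n^{-\nu-d/2}$. The exponent $\nu$ depends on the steps, and can be arbitrarily large even for $d=2$. So anticipated rejection samples meanders in linear time when $\nu<2$, but takes time of order $n^{\nu/2}$ when $\nu>2$. If the drift points out of the cone, it takes exponential time. For such `reluctant' models in the quarter plane, Lumbroso, Mishna and Ponty \cite{LMP} use rejection from a well-chosen half-plane, at a polynomial cost whose exponent depends on the model. Faster samplers exist for special models with a bijective structure, see e.g.\ \cite{BFR}. To our knowledge, no linear-time sampler was known for general steps, even for $d=2$.

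Our goal is to give one, with no hypothesis on the model.

\begin{theorem}\label{thm}
Fix $d$, $S$, $w$ and $J$. There is an algorithm which, given any $n$ for which admissible walks of length $n$ exist, returns one of them with probability exactly proportional to its weight. On average it uses $O(n)$ fair random bits and $O(n)$ operations on words of $O(\log n)$ bits, preprocessing included.
\end{theorem}

The model is fixed throughout. The algorithm uses finitely many constants that depend on it, and we do not estimate the cost of finding them. The constant in $O(n)$ also depends on the model, and our proof makes it large.

The idea we start from is that of \cite{Spo}. One writes the target law as $p_1(y)p_2(x|y)$, decides acceptance by looking at $y$ alone, with a rate scaled up to order 1, and samples the simple remaining degrees of freedom afterwards. The same paper moves the parameters by $n^{-1/2}$ from their critical values in order to keep the rate bounded. There, this removes the cost of one constraint on the endpoint. Here we apply it once at each scale of time, and obtain a way to join two \emph{independent} pieces of walk with probability of order 1. A suitable order of the junctions then removes the cost of confinement.

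Other ingredients have known ancestors. Drawing multiplicities and then shuffling is Devroye's method \cite{Dev}, and our way of drawing them is the `deterministic second half' of Arratia and DeSalvo \cite{AD,DeS}. Joining independent pieces along a binary tree is the dimerisation method for self-avoiding walks \cite[Ch.\;9]{MS}. We apply it to the list of scales, with the tree used for unbounded search \cite{BY}. A different exact sampler for chains of weighted kernels is given in \cite{LDL}. Lemma \ref{lem.glue} is a separation lemma in the tradition of Kesten and Lawler \cite{Kes,Law}. The change of weights in Lemma \ref{lem.tilt} is that of Garbit and Raschel \cite{GR}.

Section \ref{sec.ex} shows the mechanism on one model. Section \ref{sec.tilt} puts a general model in normal form, and Section \ref{sec.exs} gives examples. Sections \ref{sec.bridge} and \ref{sec.seg} construct two subroutines. Section \ref{sec.algo} describes the algorithm and proves that it is exact, and Section \ref{sec.an} bounds its cost. Two appendices deal with shuffles and with the cost of random choices.

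\section{A simple example}\label{sec.ex}

Consider meanders of length $n=4^h$ with steps $(1,0)$, $(-1,1)$ and $(0,-1)$. They are counted by Motzkin numbers and can be sampled by special methods, but they show the difficulty well. This section is only an illustration.

\medskip\noindent{\bf Anticipated rejection.} A run that has survived up to time $4^j$ survives up to time $4^{j+1}$ with probability close to $1/8$. Every failure sends us back to time 0, so these factors multiply, and the cost is of order $8^h=n^{3/2}$.

\medskip\noindent{\bf Independent checkpoints.} We could guess the position $x_j$ at time $4^j$, independently for each $j$, from a law spread over distances of order $2^j$. A failure between two checkpoints would then not force us to discard everything. However, a free walk from $x_j$ hits $x_{j+1}$ at the right time with probability only $O(4^{-j})$.

\medskip\noindent{\bf Accelerated junctions.} The length $m$ and the displacement $\Delta$ of a block determine the multiplicities $(k_1,k_2,k_3)$ of the three steps. Accept them with probability $\binom{m}{k_1,k_2,k_3}$ divided by the largest such coefficient, and only then shuffle the letters. Every word with sum $\Delta$ is produced with one and the same probability, whatever $\Delta$ is. Yet the acceptance rate is of order 1 when $\Delta=O(\sqrt m)$.

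Suppose now that each junction, including the test of confinement, succeeds with probability at least $\alpha$. Perform the junctions along a binary tree, and let a failure discard only the two pieces being joined. A block at depth $D$ is then drawn about $\alpha^{-D}$ times at most. If the $i$-th longest block has depth $O(\log i)$, the total cost is $n\sum_i i^{O(1)}4^{-i}=O(n)$.

\section{Walks in an orthant and their critical weights}\label{sec.tilt}

We write $x_I$ for the projection of $x$ on a set $I$ of coordinates, $|x|$ for the (signed) sum of the coordinates of $x$, and $\|x\|$ for the maximum norm. Constants depend only on the model, unless otherwise stated.

Delete the steps that occur in no admissible walk. Then delete the coordinates that vanish along all admissible walks. This does not change the admissible words, and we may assume that some step remains. Put $q=\#S$, and let $\sigma\ge1$ bound the norms of the steps.

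Inserting an admissible walk at any point of another one gives an admissible walk. By repeated insertions we find an admissible walk
\begin{equation}\label{eq.star}
\omega^*=\omega'\omega''
\end{equation}
that uses every step, and such that the endpoint $z$ of $\omega'$ has all its coordinates positive. Let $y^*$ be the endpoint of $\omega^*$.

\begin{lemma}\label{lem.tilt}
There is $\lambda\in\bR^d$, with all the $e^{\lambda_i}$ algebraic, with the following properties. Let $p_s\propto w_se^{\langle\lambda,s\rangle}$ be a probability law on $S$, with mean $\mu$. Put
\[
A=J\cup\{i:\lambda_i>0\},\qquad B=\{i\notin A:\mu_i=0\},\qquad E=\{1,\dots,d\}\smallsetminus(A\cup B).
\]
\begin{enumerate}
\item[(i)] $\lambda_i=0$ for $i\notin A$, $\mu_i=0$ for $i\in A$, and $\mu_i>0$ for $i\in E$.
\item[(ii)] There is $g\in\bR^S$ with $\sum_sg_s=0$, such that $f=\sum_sg_ss$ vanishes on $A$ and is positive on $B$.
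\end{enumerate}
\end{lemma}

\pf Minimise $\Phi(\lambda)=\sum_sw_se^{\langle\lambda,s\rangle}$ under the constraints $\lambda_i\ge0$ for $i\notin J$. The vector $(\langle\lambda,s\rangle)_{s\in S}$ ranges over a closed polyhedral cone. On a sublevel set of $\Phi$ its entries are bounded above. They are also bounded below, because their combination with the positive multiplicities of $\omega^*$ is $\langle\lambda,y^*\rangle\ge0$. So the minimum is attained.

Choose a minimiser for which $\{i\notin J:\lambda_i>0\}$ is maximal under inclusion. In the variables $e^{\lambda_i}$, such minimisers form a non-empty semialgebraic set defined over $\mathbb Q$, so we can choose an algebraic one. As $\nabla\Phi=\Phi\mu$, the optimality conditions give (i).

Suppose that no $x$ in the span of $S$ vanishes on $A$ and is positive on $B$. Then we can separate the subspace $\{x_B: x\in\mathrm{span}\,S,\ x_A=0\}$ from the open orthant. This gives a non-zero vector $u_B\ge0$ orthogonal to that subspace. The form $\langle u_B,x_B\rangle$ on the span of $S$ then depends only on $x_A$. Hence $u_B$ extends to a vector $u$, supported on $A\cup B$, which is orthogonal to every step. For small $\varepsilon>0$, the minimiser $\lambda+\varepsilon u$ contradicts maximality. So some $x=\sum_sc_ss$ has the required signs, and $g=c-(\sum_sc_s)p$ satisfies (ii).
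\epf

We call the coordinates in $A$, $B$ and $E$ \emph{anchored}, \emph{balanced} and \emph{escaping}. Write $p(\omega)=\prod_tp_{\omega_t}$. For an admissible walk of length $n$ with endpoint $y$ we have
\begin{equation}\label{eq.target}
w(\omega)=\Phi(\lambda)^n\,p(\omega)\prod_{i\in A\smallsetminus J}e^{-\lambda_iy_i}.
\end{equation}

\section{Examples of models}\label{sec.exs}

For excursions, all coordinates are anchored. For the meanders of Section \ref{sec.ex}, both are balanced. For the steps $(1,0),(-1,0),(0,1),(0,-1)$ with weights $1,2,2,1$ and $J=\varnothing$, we have $\lambda=(\frac12\ln2,0)$. The first coordinate is then anchored and the second is escaping.

We have not assumed that the steps span $\bR^d$, and this allows us to treat other cones. Let a cone be defined by $\ell_1(x)\ge0,\dots,\ell_d(x)\ge0$, for linear forms $\ell_i$ with integer coefficients. Replace each step $s$ by $(\ell_1(s),\dots,\ell_d(s))$. Theorem \ref{thm} then samples the walks that start at the origin, stay in the cone, and end on any prescribed closed face. In particular, it applies to the Weyl chambers of the classical root systems.

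\section{From multiplicities to bridges}\label{sec.bridge}

Fix $I\subseteq A\cup B$ and a sign, put $v(s)=\pm s_I$, and extend $v$ additively to words. Let $V$ be the span of the $v(s)$, and $r$ its dimension. As $\sum_sp_sv(s)=0$, the space $V$ is also their affine hull. So the differences $v(s)-v(s')$ generate a lattice $L$ of rank $r$. Fix a step $s_0$, the same for all choices of $v$, and put $v_0=v(s_0)$. A word of length $m$ has $v(\omega)\in mv_0+L$. The case $r=0$ is allowed.

The multiplicities $k\in\bN^S$ of a word of length $m$ with $v(\omega)=\Delta$ satisfy
\begin{equation}\label{eq.sys}
\sum_sk_s=m,\qquad\sum_sk_sv(s)=\Delta .
\end{equation}
For every $\Delta\in V$ this system has a \emph{real} solution with $\|k-mp\|=O(\|\Delta\|)$. If $\Delta\in mv_0+L$, it also has a solution in $\bZ^S$.

We single out a set $T$ of $r+1$ steps whose images under $v$ are affinely independent. Given a law $p'$ on $S$, let $\pi_s$ be the Poisson law of mean $mp'_s$.

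\medskip\noindent{\bf Algorithm 1:} $\mathrm{Bridge}(m,\Delta,p')$.
\begin{enumerate}
\item For $s\notin T$, draw $k_s$ independently from $\pi_s$.
\item Solve (\ref{eq.sys}) for $(k_s)_{s\in T}$. Fail if there is no solution in non-negative integers.
\item Continue with probability $\prod_{s\in T}\pi_s(k_s)/\pi_s(\lfloor mp'_s\rfloor)$, and fail otherwise.
\item Return a uniformly random word with multiplicities $k$.
\end{enumerate}

The rate in line 3 is at most 1, since $\lfloor mp'_s\rfloor$ is a mode of $\pi_s$. The average cost is $O(m)$, see Appendix \ref{app.cost}.

For a word of length $m$, with partial sums $\Sigma_t\in\bZ^d$, put
\[
\ch(\omega)=\max_t\|\Sigma_t-\tfrac tm\Sigma_m\|,\qquad
\dev(\omega)=\max_t\|\Sigma_t-t\mu\| .
\]
If a coordinate is at least $\ch(\omega)$ at both ends of a path with steps $\omega$, then it is non-negative along the whole path. The quantity $\dev$ is subadditive under concatenation, and at most doubles under reversal.

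\begin{lemma}\label{lem.bridge}
Fix $C_0$. Let $m$ be large and $\|p'-p\|\le C_0/\sqrt m$.
\begin{enumerate}
\item[(i)] Each word $\omega$ of length $m$ with $v(\omega)=\Delta$ is returned with probability $\kappa\,p'(\omega)$, where $\kappa>0$ depends neither on $\omega$ nor on $\Delta$.
\item[(ii)] For all $R,\varepsilon>0$ there is $c>0$ such that the following holds for all large $m$. Let $\Delta\in mv_0+L$, and let $k^*$ be a real solution of (\ref{eq.sys}) with $\|k^*-mp\|\le R\sqrt m$. With probability at least $c$, the algorithm returns a word with $\|k-k^*\|\le\sqrt m$ and $\ch(\omega)\le\varepsilon\sqrt m$.
\item[(iii)] For all $\Delta$ and all $u>0$, it returns a word with $\dev(\omega)>u\sqrt m$ with probability $O(u^{-2})$.
\end{enumerate}
\end{lemma}

\pf The probability of returning a given word is
\[
\frac{\prod_{s\in S}\pi_s(k_s)}{\prod_{s\in T}\pi_s(\lfloor mp'_s\rfloor)}\cdot\frac{\prod_sk_s!}{m!}
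=\frac{e^{-m}m^m}{m!\,\prod_{s\in T}\pi_s(\lfloor mp'_s\rfloor)}\;p'(\omega),
\]
which proves (i).

The integer solutions of (\ref{eq.sys}) form a translate of a fixed lattice of rank $q-r-1$, whose affine hull contains $k^*$. So at least a constant times $m^{(q-r-1)/2}$ of them lie within $\sqrt m$ of $k^*$. Their entries are $mp'_s+O(\sqrt m)$, and in particular positive. By Stirling's formula, each of them is drawn and accepted with probability at least a constant times $m^{-(q-r-1)/2}$, where the constant depends on $R$. Given $k$, the condition on $\ch$ has probability bounded below, by Lemma \ref{lem.shuffle} in Appendix \ref{app.shuffle}. This proves (ii).

For (iii) we may assume that $u$ is large. We have $\dev(\omega)\le\ch(\omega)+\sigma\sum_s|k_s-mp_s|$, and the first term is controlled by Lemma \ref{lem.shuffle}. It remains to bound the probability of success with $|k_s-mp'_s|>cu\sqrt m$, for a constant $c>0$. For $s\notin T$, use Chebyshev's inequality. For $s\in T$, put $\ell=|k_s-\lfloor mp'_s\rfloor|$. The corresponding factor in line 3 is at most
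\[
\prod_{i=0}^{\ell-1}\Big(1+\frac i{mp'_s}\Big)^{-1}\le\Big(1+\frac{\ell(\ell-1)}{2m}\Big)^{-1}=O(u^{-2}).
\]
\epf

\section{Checkpoints and segments}\label{sec.seg}

Define $h$ by $3\cdot4^h\le n<12\cdot4^h$. We build the two ends of the walk separately, in two \emph{frames}.
\begin{itemize}
\item The \emph{forward frame} has $I=A\cup B$ and $v(s)=s_I$. Its $j$-th checkpoint is at time $4^j$, and we put $L_j=4^jv_0+L$.
\item The \emph{backward frame} has $I=A$ and $v(s)=-s_A$, and reads the walk from its end. Its $j$-th checkpoint is at time $n-4^j$, and we put $L_j=(4^j-n)v_0+L$.
\end{itemize}
In both frames, the $I$-projection of an admissible walk at checkpoint $j\le h$ belongs to
\[
X_j=\{x\in L_j:\ 0\le x_i\le\sigma n\text{ for all }i\in I\}.
\]
Put $m_j=3\cdot4^j$ and $\theta_j=1+2^{-j}$. Define probability laws on $X_j$ and on $S$ by
\[
\gamma_j(x)\propto\Big(\frac{\theta_j}{\theta_{j-1}}\Big)^{|x|}=\Big(1-\frac1{2^j+2}\Big)^{|x|},
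\qquad p^{(j)}_s\propto p_s\,\theta_j^{|v(s)|}.
\]
We have $\|p^{(j)}-p\|=O(m_j^{-1/2})$, so Lemma \ref{lem.bridge} applies to $p^{(j)}$ and $m_j$. We only use indices $j$ larger than a constant.

The law of $2^{-j}x$ under $\gamma_j$ has a simple limit. The cone $V\cap\bR_+^I$ has non-empty interior in $V$, as it contains the positive vector $z_I$. By convergence of Riemann sums, the limit as $j\to\infty$ has density proportional to $e^{-|x|}$ on this cone. The convergence is uniform in $n\ge 3\cdot 4^j$, since only finitely many cosets of $L$ occur and the cut-off $2^{-j}\sigma n$ tends to infinity. Each coordinate is a non-zero linear form on $V$, so it is almost surely positive in the limit. Put
\[
G_j(\delta)=\{x\in X_j:\ \delta2^j\le x_i\le2^j/\delta\text{ for all }i\in I\}.
\]
We conclude:
\begin{itemize}
\item[(F1)] For every $\eta>0$, if $\delta$ is small enough, then $\gamma_j(G_j(\delta))\ge1-\eta$ for all large $j$.
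\end{itemize}

Let $M_j(x,x')\in[0,1]$ be the probability that $\mathrm{Bridge}(m_j,x'-x,p^{(j)})$ returns a word whose $v$-path from $x$ stays in $\bN^I$. If $x\in G_j(\delta)$ and $x'\in G_{j+1}(\delta)$, then $x'-x$ lies in $m_jv_0+L$ and has norm at most $2^{j+1}/\delta$. So Lemma \ref{lem.bridge}(ii), with $\varepsilon=\delta/2$, gives:
\begin{itemize}
\item[(F2)] For every $\delta\in(0,1)$ there is $c(\delta)\in(0,1]$ such that $M_j\ge c(\delta)$ on $G_j(\delta)\times G_{j+1}(\delta)$ for all large $j$.
\end{itemize}

A \emph{segment} on $[a,b]$ consists of points $x_j\in X_j$, for $a\le j\le b$, and of words $\omega^{(j)}$ of length $m_j$, for $a\le j<b$. The $v$-path of the \emph{block} $\omega^{(j)}$ must lead from $x_j$ to $x_{j+1}$ inside $\bN^I$.

\medskip\noindent{\bf Algorithm 2:} $\mathrm{Segment}(a,b)$.
\begin{enumerate}
\item If $a=b$, return a point drawn from $\gamma_a$. Otherwise let $j\in[a,b-1]$ be the cut point defined below.
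\item Call $\mathrm{Segment}(a,j)$ and $\mathrm{Segment}(j+1,b)$, independently.
\item Call $\mathrm{Bridge}(m_j,x_{j+1}-x_j,p^{(j)})$. If it returns a word whose $v$-path from $x_j$ stays in $\bN^I$, return the concatenation. Otherwise discard both segments and go back to line 2.
\end{enumerate}

To define the cut point, give checkpoint $j$ the \emph{rank} $h-j+1$. Divide the ranks into the groups $\{1\}$, $\{2,3\}$, $\{4,\dots,7\}$, and so on. If $[a,b]$ meets several groups, cut off the one with the smallest ranks. Otherwise cut in the middle. In the recursion tree of $\mathrm{Segment}(a,h)$, the checkpoint of rank $i$ then has depth at most $2\log_2i+1$.

Give a segment the weight
\[
W=\prod_{j=a}^b\gamma_j(x_j)\prod_{j=a}^{b-1}\kappa_j\,p^{(j)}(\omega^{(j)}),
\]
where $\kappa_j$ comes from Lemma \ref{lem.bridge}(i). The total weight is
\[
Z(a,b)=\sum_{x_a,\dots,x_b}\ \prod_{j=a}^b\gamma_j(x_j)\prod_{j=a}^{b-1}M_j(x_j,x_{j+1}).
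\]
It is positive, by (F1) and (F2).

\begin{lemma}\label{lem.seg}
Algorithm 2 returns each segment with probability $W/Z(a,b)$, and line 3 succeeds with probability $Z(a,b)/\big(Z(a,j)Z(j+1,b)\big)$. If $\omega$ is the concatenation of the blocks, then
\begin{equation}\label{eq.tele}
W\propto\theta_{a-1}^{-|x_a|}\;p(\omega)\;\theta_b^{|x_b|}.
\end{equation}
\end{lemma}

\pf By induction and Lemma \ref{lem.bridge}(i), one pass through lines 2 and 3 produces a given segment with probability $W/(Z(a,j)Z(j+1,b))$. This gives the first two claims. Next, $p^{(j)}(\omega^{(j)})\propto p(\omega^{(j)})\,\theta_j^{|x_{j+1}|-|x_j|}$. At each inner checkpoint, the factors from the two adjacent blocks cancel $\gamma_j(x_j)$. What remains is (\ref{eq.tele}).
\epf

\section{The algorithm}\label{sec.algo}

Let $a$ be a large constant, to be fixed in Section \ref{sec.an}. We require in particular that $\theta_{a-1}\le e^{\lambda_i}$ for all $i\in A\smallsetminus J$. Lengths $n$ below a constant are handled by listing all walks. For larger $n$, we repeat the following until a walk is accepted.

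\medskip\noindent{\bf Algorithm 3:} one run of the sampler.
\begin{enumerate}
\item In the forward frame, call $\mathrm{Segment}(a,h)$. Let $x_a,\dots,x_h$ be its checkpoints and $\omega^{\rm F}$ its word. Draw a word $\omega^{\rm in}$ of $4^a$ independent letters from the law $p^{(a-1)}$ of this frame. Fail unless $v(\omega^{\rm in})=x_a$.
\item In the backward frame, call $\mathrm{Segment}(a,h)$. Let $y_a,\dots,y_h$ be its checkpoints and $\omega^{\rm B}$ the reversal of its word. Draw a word $\omega^{\rm out}$ of $4^a$ independent letters from the law $p^{(a-1)}$ of this frame. Put $y=y_a-v(\omega^{\rm out})$.
\item With $v(s)=s_A$, call $\mathrm{Bridge}(n-2\cdot4^h,\,y_h-(x_h)_A,\,p)$. Fail if it fails, and otherwise call its output $\omega^{\rm M}$.
\item Put $\omega=\omega^{\rm in}\omega^{\rm F}\omega^{\rm M}\omega^{\rm B}\omega^{\rm out}$. Fail if $\omega$ is not admissible. Otherwise accept it with probability
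\begin{equation}\label{eq.rate}
\theta_h^{-|x_h|-|y_h|}\prod_{i\in A\smallsetminus J}\big(\theta_{a-1}e^{-\lambda_i}\big)^{y_i}.
\end{equation}
\end{enumerate}

\begin{lemma}\label{lem.exact}
A run accepts each admissible walk of length $n$ with probability proportional to its weight.
\end{lemma}

\pf If line 4 is reached, then $x_j$ and $y_j$ are the projections of the positions of $\omega$ at times $4^j$ and $n-4^j$, and $y$ is the $A$-projection of its endpoint. So every admissible walk arises from exactly one outcome of lines 1--3. For such a walk $y\ge0$, so (\ref{eq.rate}) is at most 1.

By (\ref{eq.tele}), and up to factors independent of the walk, these three lines contribute
\[
p(\omega^{\rm in}\omega^{\rm F})\,\theta_h^{|x_h|},\qquad
p(\omega^{\rm B}\omega^{\rm out})\,\theta_h^{|y_h|}\,\theta_{a-1}^{-|y|},\qquad
p(\omega^{\rm M}).
\]
As $y_J=0$, their product with (\ref{eq.rate}) is $p(\omega)\prod_{i\in A\smallsetminus J}e^{-\lambda_iy_i}$. We conclude by (\ref{eq.target}).
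\epf

\section{Analysis of the acceptance rate}\label{sec.an}

We first bound the rejections inside Algorithm 2. Fact (F2) is not enough by itself, because conditioning on a long segment might push its ends towards the boundary. The next lemma rules this out. It relies on the bound $M_j\le1$, which holds at the same normalisation as (F2) thanks to the accelerated bridge.

\begin{lemma}\label{lem.glue}
There are $\delta,\alpha\in(0,1)$ such that the following holds in both frames, for all large $a$ and all $a\le b\le h$. The constants $\delta$ and $\alpha$ do not depend on $a$, $b$ or $n$.
\begin{enumerate}
\item[(i)] The output of $\mathrm{Segment}(a,b)$ has $x_a\in G_a(\delta)$ and $x_b\in G_b(\delta)$ with probability at least $\alpha$.
\item[(ii)] $Z(a,b)\ge\alpha\,Z(a,j)\,Z(j+1,b)$ for all $a\le j<b$.
\end{enumerate}
\end{lemma}

\pf Take $\delta_0$ from (F1) with $\eta=1/2$, and put $c_0=c(\delta_0)/2$. Then take $\delta\le\delta_0$ from (F1) with $\eta=c_0/2$, and put $c_1=c(\delta)$. Call checkpoint $j$ \emph{good} if $x_j\in G_j(\delta)$. Let $Z^\circ(i,k)$ be the total weight of the segments on $[i,k]$ whose two ends are good.

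Classify the segments on $[a,b]$ by their first and last good checkpoints $i\le k$, if any. Outside $[i,k]$, bound each $M_j$ by 1, and the mass of the bad points at each checkpoint by $c_0/2$. This gives
\begin{equation}\label{eq.up}
Z(a,b)\le(c_0/2)^{b-a+1}+\sum_{a\le i\le k\le b}(c_0/2)^{(i-a)+(b-k)}Z^\circ(i,k).
\end{equation}

Conversely, extend a segment on $[i,k]$ with good ends, using only points of the sets $G_j(\delta_0)$. On each side, the first new checkpoint contributes a factor at least $c_1/2\ge c_1c_0$. Each further one contributes at least $c_0$. Hence
\[
Z^\circ(a,b)\ge c_1^2\,c_0^{(i-a)+(b-k)}Z^\circ(i,k).
\]
In the same way, $Z^\circ(a,b)\ge c_0^{b-a+1}$. Substitute these bounds in (\ref{eq.up}) and sum the two geometric series. We get $Z^\circ(a,b)\ge\alpha_1Z(a,b)$, with $\alpha_1=(1+4c_1^{-2})^{-1}$.

Finally, (F2) gives $Z(a,b)\ge c_1Z^\circ(a,j)Z^\circ(j+1,b)$. So both claims hold with $\alpha=c_1\alpha_1^2$.
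\epf

\begin{lemma}\label{lem.cost}
A run of Algorithm 3 has average cost $O(n)$.
\end{lemma}

\pf By Lemmas \ref{lem.seg} and \ref{lem.glue}(ii), each call of Algorithm 2 makes at most $1/\alpha$ passes on average. By Wald's identity, the instructions of a node at depth $D$ are executed at most $\alpha^{-D-1}$ times on average. Drawing checkpoint $j$, or drawing and testing block $j$, costs $O(4^j)$. Both are done at depth at most $2\log_2(h-j+1)+1$. Blocks are written in place, so concatenation costs nothing more. The cost of $\mathrm{Segment}(a,h)$ is therefore
\[
O\Big(4^h\sum_{i\ge1}4^{-i}\,i^{\,2\log_2(1/\alpha)}\Big)=O(n).
\]
The rest of the run costs $O(n)$.
\epf

It remains to control the outer rejection. The forward frame ignores the escaping coordinates, and the backward frame ignores the balanced ones too. We must show that these are non-negative with probability of order 1. From now on $G_j=G_j(\delta)$. We start with the two short words at the ends.

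\begin{lemma}\label{lem.caps}
For all large $a$, and every $n\ge 3\cdot 4^a$ for which admissible walks of length $n$ exist:
\begin{enumerate}
\item[(i)] For each $x\in G_a$ of the forward frame, there is a walk of length $4^a$ in $\bN^d$ from the origin, whose endpoint has projection $x$ and has coordinates $\mu_i4^a+O(2^a)$ for $i\in E$. The implied constant does not depend on $a$.
\item[(ii)] For each $x\in G_a$ of the backward frame, there is a word of length $4^a$ whose $A$-projection, started at $x$, stays in $\bN^A$ and ends with zero coordinates in $J$.
\end{enumerate}
\end{lemma}

\pf (i) Repeat $2^a$ times the word $\omega'$ of (\ref{eq.star}). This reaches $2^az$ and leaves $m=4^a-O(2^a)$ steps. The vector $x-2^az_I$ lies in $mv_0+L$ and has norm $O(2^a)$. By Lemma \ref{lem.bridge}(ii), some word of length $m$ has this projected sum, multiplicities $mp+O(2^a)$, and $\ch\le\delta2^a$. Append it. The escaping coordinates end at $\mu_i4^a+O(2^a)$. All coordinates are at least $\delta2^a$ at both ends of the appended word, so it stays in $\bN^d$.

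(ii) We work in projection on $A$, and write $s_0$, $z$ and $y^*$ for their projections. Choose an integer $\varpi\ge1$ such that $\varpi s_A\in L$ for all steps $s$. In each class modulo $\varpi$ that contains the length of an admissible walk, fix one such walk. Let $y^\circ$ be the endpoint of the walk fixed for the class of $n$. Then $y^\circ$ is bounded, and lies in $ns_0+L$.

Put $k=\varpi2^a$, and let $m$ be $4^a$ minus $k$ times the length of $\omega''$. As $x\in(n-4^a)s_0+L$, we have $y^\circ+kz-x\in ms_0+L$. As in (i), some word of length $m$ leads from $x$ to $y^\circ+kz$ inside $\bN^A$. Follow it by $k$ copies of $\omega''$. Each copy starts from a point $y^\circ+(k-i)z+iy^*\ge z$, with $0\le i<k$, so it stays in $\bN^A$. The final point $y^\circ+ky^*$ vanishes on $J$.
\epf

\begin{lemma}\label{lem.outer}
If $a$ is a large enough constant, there is $c>0$ such that a run of Algorithm 3 is accepted with probability at least $c$, for all large $n$ for which admissible walks exist.
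\end{lemma}

\pf We exhibit an event of probability bounded below on which the run is accepted. We regard all the draws of lines 1 and 2 as made in advance.

\medskip\noindent{\it The two segments.} By Lemma \ref{lem.bridge}(iii), the segments on $[a,h]$ with $\dev(\omega^{(j)})>u\sqrt{m_j}$ have total weight $O(u^{-2})\,Z(a,j)Z(j+1,h)$. By Lemma \ref{lem.glue}(ii), this event has probability $O(u^{-2})$, uniformly in $a$, $j$ and $n$.

In the forward frame we ask that
\[
x_a\in G_a,\qquad x_h\in G_h,\qquad \dev(\omega^{(j)})\le2^{3j/2}\ \text{ for }a\le j<h.
\]
By Lemma \ref{lem.glue}(i), this has probability at least $\alpha-O(2^{-a})$, which exceeds $\alpha/2$ for large $a$. In the backward frame we ask that
\[
y_a\in G_a,\qquad y_h\in G_h,\qquad \dev(\omega^{(j)})\le U\,2^{(j+h)/2}\ \text{ for }a\le j<h.
\]
This has probability at least $\alpha-O(U^{-2})$, which exceeds $\alpha/2$ for a suitable constant $U\ge1$. The two events are independent.

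\medskip\noindent{\it The two ends.} We ask that $\omega^{\rm in}$ and $\omega^{\rm out}$ be the words given by Lemma \ref{lem.caps} for $x_a$ and $y_a$. The probability of this is bounded below in terms of $a$ alone.

At any time $t\in[4^a,4^h]$, an escaping coordinate is then at least $\mu_it-O(t^{3/4})$, with a constant independent of $a$. We now fix $a$, large enough for all the previous requirements and for this quantity to exceed $\mu_it/2$. The other coordinates are non-negative by construction. So $\omega^{\rm in}\omega^{\rm F}$ stays in $\bN^d$, and for large $n$ its endpoint has all coordinates at least $\delta2^h$.

At the other end, for large $n$,
\begin{equation}\label{eq.tail}
\dev(\omega^{\rm B}\omega^{\rm out})\le2U\sum_{j<h}2^{(j+h)/2}+O(4^a)\le6U2^h .
\end{equation}

\medskip\noindent{\it The middle.} Here $m=n-2\cdot4^h$ lies between $4^h$ and $10\cdot4^h$. The displacement $\Delta=y_h-(x_h)_A$ lies in $m(s_0)_A+L$ and has norm $O(2^h)$. Let $k^\circ$ be a real solution of (\ref{eq.sys}) with $\|k^\circ-mp\|=O(2^h)$. With $g$ from Lemma \ref{lem.tilt}(ii), the vector
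\[
k^*=k^\circ+U'2^hg
\]
is another solution, for any constant $U'$.

Consider a word with multiplicities within $\sqrt m$ of $k^*$. It increases each balanced coordinate $i$ by at least $U'f_i2^h-O(2^h)$, where the implied constant does not depend on $U'$. We fix $U'$ so that this is at least $6U2^h$. The word increases each escaping coordinate by $\mu_im-O(2^h)$, which is also at least $6U2^h$ for large $n$.

By Lemma \ref{lem.bridge}(ii), with probability bounded below, line 3 returns such a word with $\ch(\omega^{\rm M})\le\delta\sqrt m/4\le\delta2^h$. All coordinates are at least $\delta2^h$ at both ends of $\omega^{\rm M}$, so this part stays in $\bN^d$.

\medskip\noindent{\it Conclusion.} Along $\omega^{\rm B}\omega^{\rm out}$, the anchored coordinates are non-negative by construction, and those in $J$ end at zero. The other coordinates start at $6U2^h$ or more, and have $\mu_i\ge0$. By (\ref{eq.tail}) they remain non-negative. Hence $\omega$ is admissible.

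The first factor of (\ref{eq.rate}) is at least $e^{-2d/\delta}$. The second is bounded below, because $y$ is bounded in terms of $a$.
\epf

\noindent{\it Proof of Theorem \ref{thm}.} The runs of Algorithm 3 are independent and identically distributed. By Lemma \ref{lem.exact}, the first accepted walk has the required law. By Lemmas \ref{lem.cost} and \ref{lem.outer} and Wald's identity, the total cost is $O(n)$ on average. Appendix \ref{app.cost} checks the elementary costs, in word operations and in random bits.
\epf

\appendix

\section{A fact on random shuffles}\label{app.shuffle}

We use two classical results. Let $F_k$ be the empirical distribution function of $k$ independent uniform variables in $[0,1]$, and put $D_k=\sqrt k\,\sup_x|F_k(x)-x|$. By Kolmogorov's theorem \cite{Kol}, for every $\varepsilon>0$ the probability $\mathbb P(D_k\le\varepsilon)$ has a positive limit. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, $\mathbb P(D_k>u)\le2e^{-2u^2}$.

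\begin{lemma}\label{lem.shuffle}
Let $\omega$ be a uniformly random word of length $m$ with given multiplicities. Uniformly in the multiplicities, $\mathbb P(\ch(\omega)>u\sqrt m)=O(u^{-2})$. Moreover, for every $\varepsilon>0$ there is $c>0$ such that $\mathbb P(\ch(\omega)\le\varepsilon\sqrt m)\ge c$ for all large $m$.
\end{lemma}

\pf Order the letters by independent uniform labels. Let $N_s(x)$ be the number of letters $s$ with label at most $x$, and put $K_s=\sup_x|N_s(x)-k_sx|$. The $K_s$ are independent. If $x$ is the $t$-th smallest label, then $|t-mx|\le\sum_sK_s$. Hence $\sum_s|N_s(x)-k_st/m|\le2\sum_sK_s$, and
\[
\ch(\omega)\le2\sigma\sum_sK_s .
\]
Now $K_s$ has the law of $\sqrt{k_s}\,D_{k_s}$, and $k_s\le m$. This gives the first claim. For the second, put $\varepsilon'=\varepsilon/(2\sigma q)$. The event $K_s\le\varepsilon'\sqrt m$ is certain if $k_s\le\varepsilon'\sqrt m$. Otherwise $k_s$ is large, and Kolmogorov's theorem bounds its probability from below.
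\epf

\section{The cost of the random choices}\label{app.cost}

{\bf Coins.} We flip a biased coin by comparing its bias with a uniform real number, whose bits are drawn on demand \cite{KY}. All our biases are rational expressions of bounded size in $O(\log n)$-bit integers and in the fixed algebraic numbers $e^{\lambda_i}$. So $b$ digits of a bias can be computed in time polynomial in $b+\log n$.

At the start we compute $p$, the $p^{(j)}$ and the $e^{-\lambda_i}$ to $O(\log n)$ digits. We also compute exactly the $O(\log n)$ modes used in Algorithm 1, which are integer parts of algebraic numbers of bounded degree and polynomial height. This takes polylogarithmic time. Each bias is then known within $1/n$ after $O(1)$ word operations. More digits are needed with probability $O(1/n)$, and their number has a geometric tail. So a coin, or a random letter, costs $O(1)$ operations and bits on average.

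\medskip\noindent{\bf Bridges.} A Poisson variable of mean 1 is drawn by inversion, at constant average cost. The sum $N$ of $m$ such variables is Poisson of mean $m$. The multiplicities of $N$ independent letters of law $p'$ are then independent, with the laws $\pi_s$.

Each factor in line 3 of Algorithm 1 is a product of at most $m$ ratios $mp'_s/i$ or $i/(mp'_s)$, all at most 1. We flip one coin for each ratio. The shuffle is done by drawing the letters without replacement, with at most $q$ coins per letter. The total is $O(m)$. Likewise, the rate (\ref{eq.rate}) is realised by $O(n)$ coins.

\medskip\noindent{\bf Checkpoints.} Put $\rho=\theta_j/\theta_{j-1}$, and choose $r$ coordinates that determine a vector of $V$. Draw them as independent geometric variables of ratio $\rho$, by flipping coins, and restart if one exceeds $\sigma n$. Complete them to a vector $x\in V$, and restart if $x\notin X_j$. Keep $x$ with probability $\rho^e$, where $e$ is the sum of its other coordinates, stopping at the first unfavourable coin.

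An attempt costs $O(2^j)$ on average, and yields $x\in X_j$ with probability $(2^j+2)^{-r}\rho^{|x|}$. The sum of these probabilities is bounded below, by the Riemann sums of Section \ref{sec.seg}. So a draw from $\gamma_j$ costs $O(2^j)$.

\end{document}
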